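\documentclass[letterpaper]{article}
\usepackage[letterpaper,left=1.4in,right=1.4in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Uscr}{\mathcal{U}}
\newcommand{\Xscr}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
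\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The discriminant and the Brauer group\\ of the moduli stack of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Antieau and Meier that the moduli stack
$\MM_{1,1}$ has trivial Brauer group over $\ZZ$. The proof also recovers their
results over $\QQ$, $\ZZ[\frac12]$, and finite or algebraically closed fields of
characteristic not $2$, and it applies to the integers of any number field. It
rests on two observations. A twelfth root of the discriminant turns the stack
into a punctured elliptic curve, and the discriminants of elliptic curves over a
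ring of $p$-adic integers generate its group of units.

\medskip\noindent
\textbf{Mathematics Subject Classification 2020.}
Primary: 14F22, 14H52. Secondary: 11G07, 14D23.
\end{abstract}

\tableofcontents

\section{Introduction}

The $\Gm$-cohomology of the moduli stack $\MM=\MM_{1,1}$ of elliptic curves was
first studied by Mumford~\cite{Mum}. He found that over a field of characteristic
prime to $6$ the Picard group is cyclic of order $12$. The Hodge bundle $\lambda$
is a generator, and the relation comes from the discriminant $\Delta$, which
trivializes $\lambda^{\otimes 12}$. Fulton and Olsson~\cite{FO} later treated all
reduced bases. In the next degree, Antieau and Meier proved the following
theorem, of which part (5) is their main result.

\begin{theorem}[{\cite[Theorem 1.1]{AM}}]\label{thm:AM}
\leavevmode
\begin{enumerate}
\item[\emph{(1)}] For $k$ algebraically closed of characteristic not $2$,
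  $\Br(\MM_k)=0$.
\item[\emph{(2)}] For $k$ finite of odd characteristic, $\Br(\MM_k)\cong\ZZ/12$.
\item[\emph{(3)}] With $p$ ranging over $-1$ and the primes,
  \[\Br(\MM_\QQ)\cong\Br(\QQ)\oplus\bigoplus_{p\not\equiv3\bmod4}\ZZ/4
  \;\oplus\bigoplus_{p\equiv3\bmod4}\ZZ/2\;\oplus\;\HH^1(\QQ,\ZZ/3).\]
\item[\emph{(4)}] $\Br(\MM_{\ZZ[\frac12]})\cong\Br(\ZZ[\frac12])\oplus\ZZ/2\oplus\ZZ/4$.
\item[\emph{(5)}] $\Br(\MM)=0$.
\end{enumerate}
\end{theorem}

Their proof descends along the $S_3$-cover given by level $2$ structures. It
determines the differentials and extensions in the resulting spectral sequence,
separately for $2$-torsion, $3$-torsion, and the rest. The surviving classes are
then excluded by computing wildly ramified Hilbert symbols at $2$ and $3$.

Parts (1)--(4) have since been proved in other ways. Shin~\cite{Shi} obtained (1)
by a d\'evissage on the $j$-line, and he showed that it fails in characteristic
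$2$. Di Lorenzo and Pirisi~\cite{DLP1,DLP2} computed $\Br(\MM_k)$ for every field
$k$ with their theory of cohomological invariants of stacks. Meier~\cite{Mei} and
Achenjang~\cite{Ach} compared a stack with its coarse space in general, and
\cite[Theorem B]{Ach} identifies the cohomological Brauer group $\Br'(\MM_S)$ with
$\Br'(\mathbb{A}^1_S)\oplus\HH^1(S,\ZZ/12)$ for regular noetherian $S$ over
$\ZZ[\frac12]$. These results do not include (5). As far as we know, the only
available passage from (4) to (5) is the case analysis of \cite[Section 10]{AM}.

We deduce all five parts from one statement. A character
$\chi\in\HH^1(R,\ZZ/12)$ determines a cyclic class $(\chi,\Delta)$ on $\MM_R$ (see
Construction~\ref{con:symbol}), so there is a homomorphism
\[\Phi_R\colon\Br(R)\oplus\HH^1(R,\ZZ/12)\longrightarrow\HH^2(\MM_R,\Gm),
\qquad(\beta,\chi)\longmapsto\beta+(\chi,\Delta).\]

\begin{theorem}\label{thm:main}
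Let $R$ be a perfect field of characteristic not $2$, or a localization of the
ring of integers of a number field. Then $\Phi_R$ is an isomorphism and
$\Br(\MM_R)=\HH^2(\MM_R,\Gm)$.
\end{theorem}

When $2$ is invertible in $R$, this formula is contained in the work just cited.
When $2$ is not invertible and $R\neq\ZZ$, it appears to be new. We do not discuss
the further results of~\cite{AM} on general regular bases.

Here is the argument for $R=\ZZ$. Over $\overline\QQ$, the stack $\MM$ is the
quotient of the plane cubic $C=\{\Delta=1\}$ by $\mu_{12}$. The group $\Pic(C)$
consists of the points of an elliptic curve, and a non-zero endomorphism of an
elliptic curve is surjective. Together with Tsen's theorem, this makes all three
contributions to $\HH^2(\MM_{\overline\QQ},\Gm)$ in the Hochschild--Serre spectral
sequence vanish on the $\E_2$-page. By Galois descent, every class on $\MM_\QQ$
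has the form $\beta+(\chi,\Delta)$. If such a class extends to $\MM$, then
\[\beta+(\chi,\Delta_E)=0\quad\text{in }\Br(\QQ_p)\]
for every elliptic curve $E$ over $\ZZ_p$. The discriminants $\Delta_E$ include $1$
and generate $\ZZ_p^\times$. Hence $\beta$ and $\chi$ are unramified at every
prime, and so both are zero. No differential, extension, or Hilbert symbol has to
be computed, and torsion of all orders is handled at once.

Several ingredients come from earlier work. The classes $(\chi,\Delta)$ and the
idea of testing them on $p$-adic elliptic curves are due to Antieau and Meier. The
curve $C$ is classical: it is the modular curve of the commutator subgroup of
$\mathrm{SL}_2(\ZZ)$. Lemma~\ref{lem:descent} is a form of the usual description
of algebraic Brauer classes as cup products with a torsor
(compare~\cite[Theorem 4.1.1]{Sko}). In characteristic $3$, which is needed only
for (1) and (2), we follow Shin~\cite[Section 3]{Shi} in bounding the group by
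restriction to the ordinary locus. The simplification comes from
Proposition~\ref{prop:geometric} and Lemma~\ref{lem:discriminants}. We assume no
earlier computation of the Brauer group of a stack.

\paragraph{Conventions.}
Cohomology of schemes and stacks is \'etale cohomology, and $\Br$ is the group of
classes of Azumaya algebras. Stacks are noetherian, separated, and
Deligne--Mumford. A \emph{number ring} is a localization of the ring of integers
of a number field; we allow the ring of integers itself. A \emph{$p$-adic field}
is a finite extension of $\QQ_p$. For a Weierstrass equation $E$, we write
$\Delta_E$ for its discriminant and $\omega_E$ for its standard invariant
differential. The trivialization $\Delta$ of $\lambda^{\otimes12}$ is locally
$\Delta_E\,\omega_E^{\otimes12}$. For Weierstrass equations and their coordinate
changes, see~\cite[Section 2.2]{KM} and~\cite[Section III.1]{Sil}.

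\section{Brauer groups, cyclic classes, and the discriminant}

This section lists the standard results that we quote and constructs the classes
$(\chi,\Delta)$. For a field $F$, a character $\chi\in\HH^1(F,\ZZ/12)$, and
$u\in F^\times$, the usual cyclic class is
\[(\chi,u)=u\cup\delta\chi\in\Br(F),\]
where $\delta$ is the boundary map of
$0\to\ZZ\xrightarrow{12}\ZZ\to\ZZ/12\to0$. It is bilinear in $\chi$ and $u$
\cite[XIV, \S1]{Ser}.

\begin{proposition}\label{prop:standard}
\leavevmode
\begin{enumerate}
\item[\emph{(i)}] For a stack $\Xscr$, the group $\Br(\Xscr)$ is a subgroup of
  $\HH^2(\Xscr,\Gm)$. It contains every class that vanishes on some finite \'etale
  cover. For the spectrum of a field or a Dedekind domain, the two groups agree.
\item[\emph{(ii)}] If $C$ is a smooth curve over an algebraically closed field,
  then $\HH^2(C,\Gm)=0$.
\item[\emph{(iii)}] Let $F$ be a $p$-adic field with ring of integers $\OO$. Then
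  $\Br(\OO)=0$, and $\chi\in\HH^1(F,\ZZ/12)$ is unramified if and only if
  $(\chi,u)=0$ for all $u\in\OO^\times$.
\item[\emph{(iv)}] Let $R$ be a number ring with fraction field $K$. Then $\Br(R)$
  is the subgroup of $\Br(K)$ of classes that vanish over the completion $K_\pp$
  for all non-zero primes $\pp$ of $R$. Likewise, $\HH^1(R,\ZZ/12)$ is the subgroup
  of $\HH^1(K,\ZZ/12)$ of characters unramified at all these primes.
\item[\emph{(v)}] For a field $k$, we have $\Gm(\MM_k)=k^\times$, and
  $\Pic(\MM_k)$ is cyclic of order $12$ with generator $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), see \cite[I, Section 2; II, Corollaire 2.2]{Gro} and
\cite[Chapter II, Lemma 4]{Gab}. Part (ii) is the consequence of Tsen's theorem
given in \cite[III, Section 1]{Gro}. The vanishing in (iii) follows from
\cite[I, Corollaire 6.2]{Gro} and Wedderburn's theorem. The criterion in (iii)
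holds because the local reciprocity map sends $\OO^\times$ onto the inertia
subgroup \cite[XIII, \S4; XIV, \S1]{Ser}. The first half of (iv) is
\cite[III, Proposition 2.1]{Gro}, and the second is the usual description of the
\'etale covers of $\Spec R$. In (v), the units are constant because the coarse
space is $\mathbb{A}^1_k$, and the Picard group is given by
\cite[Theorem 1.1]{FO}.
\end{proof}

We also need to know that classes are determined generically. This is well known
in greater generality (see \cite[Proposition 2.5]{AM}). In the cases we use,
Grothendieck's argument for schemes applies, and we include it.

\begin{lemma}\label{lem:injective}
Let $\Xscr$ be a regular stack and $i\colon\Dscr\to\Xscr$ an effective Cartier
divisor with complement $j\colon\Uscr\to\Xscr$. Suppose that $\Dscr$ has a finite
\'etale cover by a regular scheme. Then $\HH^2(\Xscr,\Gm)\to\HH^2(\Uscr,\Gm)$ is
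injective.
\end{lemma}

\begin{proof}
The strict local rings of $\Xscr$ are factorial, and at its points $\Dscr$ is cut
out by a prime element. Hence $\R^1j_*\Gm=0$, and the sequence
\[0\to\Gm\to j_*\Gm\to i_*\ZZ\to0\]
is exact. By the first fact, $\HH^2(\Xscr,j_*\Gm)$ injects into
$\HH^2(\Uscr,\Gm)$. By the second, it remains to show that $\HH^1(\Dscr,\ZZ)=0$.
This group is torsion-free, since $\HH^0(\Dscr,\ZZ)\to\HH^0(\Dscr,\ZZ/n)$ is onto
for all $n$. It is also torsion, by transfer from the given cover, since
$\HH^1(Y,\ZZ)=0$ for a normal noetherian scheme $Y$ \cite[IX.3.6]{SGA4}.
\end{proof}

The stack $\MM$ is smooth over $\ZZ$. If $k$ is a field and $n\geq3$ is invertible
in $k$, then level $n$ structures give a finite \'etale cover of $\MM_k$ by a
scheme \cite[Corollary 4.7.2]{KM}. So every smooth closed substack of $\MM_k$ has
a cover of the kind required in the lemma.

\begin{corollary}\label{cor:generic}
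If $R$ is a number ring with fraction field $K$, then
$\HH^2(\MM_R,\Gm)\to\HH^2(\MM_K,\Gm)$ is injective.
\end{corollary}

\begin{proof}
The target is the colimit of the groups $\HH^2(\MM_{R[1/f]},\Gm)$ over non-zero
$f\in R$. The reduced complement of $\MM_{R[1/f]}$ in $\MM_R$ is a finite disjoint
union of fibers $\MM_{R/\pp}$, so Lemma~\ref{lem:injective} applies.
\end{proof}

\begin{construction}\label{con:symbol}
Let $R$ be a field or a Dedekind domain. The local trivializations of the bundles
$\lambda^{\otimes n}$, for $n\in\ZZ$, form an \'etale sheaf of abelian groups on
$\MM_R$ under tensor product. Let $\Escr$ be its quotient by the subgroup
generated by $\Delta$. Recording $n$ modulo $12$ gives an exact sequence
\begin{equation}\label{eq:extension}
0\to\Gm\to\Escr\to\ZZ/12\to0.
\end{equation}
Write $\partial$ for its boundary maps. The fiber of $\Escr$ over $1$ is the torsor
of trivializations of $\lambda$, so $\partial(1)=[\lambda]$ in $\Pic(\MM_R)$. For
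$\chi\in\HH^1(R,\ZZ/12)$, we pull $\chi$ back to $\MM_R$ and set
\[(\chi,\Delta)=-\partial\chi\in\HH^2(\MM_R,\Gm).\]
This is additive in $\chi$ and natural in $R$. No prime needs to be invertible.
\end{construction}

\begin{lemma}\label{lem:symbol}
The image of $\Phi_R$ lies in $\Br(\MM_R)$. If $R\to F$ is a map to a field and
$E$ is a smooth Weierstrass equation over $F$, then the pullback of
$(\chi,\Delta)$ along $E\colon\Spec F\to\MM_R$ is $(\chi,\Delta_E)$.
\end{lemma}

\begin{proof}
The class $(\chi,\Delta)$ vanishes on the finite \'etale cover defined by $\chi$,
so the first claim follows from Proposition~\ref{prop:standard}(i). Over $F$, the
rule $n\mapsto\omega_E^{\otimes n}$ maps the sequence
$0\to\ZZ\xrightarrow{12}\ZZ\to\ZZ/12\to0$ to the sequence~\eqref{eq:extension}. It
is the identity on the right. On the left it sends $1$ to $\Delta_E^{-1}$, because
$\omega_E^{\otimes12}=\Delta_E^{-1}\Delta$. Thus $\partial\chi$ pulls back to
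$\Delta_E^{-1}\cup\delta\chi=-(\chi,\Delta_E)$.
\end{proof}

\section{A cyclic presentation and the Brauer group over fields}

We first work over an algebraically closed field and then descend.

\begin{lemma}\label{lem:cyclic}
Let $C$ be a smooth curve over an algebraically closed field, and let
$C\to\Xscr$ be a Galois cover of a stack with finite cyclic group
$G=\langle\sigma\rangle$. If $\sigma-1$ is surjective on $\Pic(C)$, then
$\HH^2(\Xscr,\Gm)$ is a quotient of $\HH^2(G,\Gm(C))$.
\end{lemma}

\begin{proof}
Consider the Hochschild--Serre spectral sequence
\[\E_2^{p,q}=\HH^p(G,\HH^q(C,\Gm))\Rightarrow\HH^{p+q}(\Xscr,\Gm).\]
The term $\E_2^{0,2}$ vanishes by Proposition~\ref{prop:standard}(ii). Since $G$ is
cyclic, $\E_2^{1,1}$ is a subgroup of $\Pic(C)/(\sigma-1)\Pic(C)=0$. Only
$\E_2^{2,0}$ remains in total degree $2$.
\end{proof}

\begin{proposition}\label{prop:geometric}
If $k$ is algebraically closed of characteristic not $2$ or $3$, then
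$\HH^2(\MM_k,\Gm)=0$.
\end{proposition}

\begin{proof}
Let $C\to\MM_k$ be the $\mu_{12}$-torsor of invariant differentials $\omega$ with
$\omega^{\otimes12}=\Delta$. An elliptic curve over a $k$-scheme with a nowhere
vanishing invariant differential $\omega$ can be put uniquely in the form
$y^2=x^3+ax+b$ with $\omega=dx/2y$. Therefore $C$ is the affine plane curve
\[-16(4a^3+27b^2)=1,\]
and $\zeta\in\mu_{12}$ acts by $(a,b)\mapsto(\zeta^{-4}a,\zeta^{-6}b)$.

This curve is the complement of the origin in an elliptic curve $\overline C$. It
follows that $\Gm(C)=k^\times$ and
$\Pic(C)\cong\Pic^0(\overline C)\cong\overline C(k)$, equivariantly. A generator
$\sigma$ of $\mu_{12}$ acts by a non-trivial automorphism of $\overline C$ fixing
the origin. So $\sigma-1$ is a non-zero endomorphism of $\overline C$, and it is
surjective on $k$-points. By Lemma~\ref{lem:cyclic}, $\HH^2(\MM_k,\Gm)$ is a
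quotient of $\HH^2(\mu_{12},k^\times)\cong k^\times/(k^\times)^{12}=0$.
\end{proof}

\begin{remark}
The same cover proves Proposition~\ref{prop:standard}(v) for these fields. The only
point of $\overline C$ fixed by $\sigma$ is the origin, so
$\Pic(C)^{\mu_{12}}=0$. The spectral sequence then gives $\Gm(\MM_k)=k^\times$ and
$\Pic(\MM_k)\cong\Hom(\mu_{12},k^\times)$. The tautological differential on $C$
shows that $\lambda$ corresponds to a faithful character. Thus \cite{FO} is needed
only in characteristic $3$.
\end{remark}

\begin{lemma}\label{lem:descent}
Let $k$ be a perfect field with algebraic closure $\bar k$. If
$\HH^2(\MM_{\bar k},\Gm)=0$, then $\Phi_k$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $f\colon\MM_k\to\Spec k$ be the structure map. The
extension~\eqref{eq:extension} defines a morphism $\ZZ/12[-1]\to\Gm$ in the derived
category of \'etale sheaves on $\MM_k$. Its adjoint and the natural map
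$\Gm\to\R f_*\Gm$ give a morphism
\[\varphi\colon\Gm\oplus\ZZ/12[-1]\longrightarrow\R f_*\Gm\]
over $\Spec k$. On the stalks of the cohomology sheaves in degrees $0$, $1$, and
$2$, it induces
\[\bar k^\times\to\Gm(\MM_{\bar k}),\qquad
\ZZ/12\xrightarrow{1\mapsto\pm[\lambda]}\Pic(\MM_{\bar k}),\qquad
0\to\HH^2(\MM_{\bar k},\Gm).\]
These maps are isomorphisms by Proposition~\ref{prop:standard}(v) and the
hypothesis. The source of $\varphi$ has no cohomology sheaves above degree $1$, so
the cone of $\varphi$ has none below degree $3$. Hence $\HH^2(k,\varphi)$ is an
isomorphism. Up to a sign on the second summand, this map is $\Phi_k$.
\end{proof}

\begin{corollary}\label{cor:fields}
If $k$ is a perfect field of characteristic not $2$ or $3$, then $\Phi_k$ is an
isomorphism.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:geometric} and Lemma~\ref{lem:descent}.
\end{proof}

\section{The Brauer group of \texorpdfstring{$\MM$}{M} over number rings}

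For a number field $K$ we now know all classes on $\MM_K$. The next lemma lets us
decide which of them extend over a given prime.

\begin{lemma}\label{lem:discriminants}
Let $\OO$ be the ring of integers of a $p$-adic field. Let $D\subseteq\OO^\times$ be
the set of units that are discriminants of Weierstrass equations over $\OO$. Then
$D$ contains $1$ and generates $\OO^\times$.
\end{lemma}

\begin{proof}
Let $u\in\OO^\times$. Suppose first that $p=2$ or $p=3$. The equation
\[y^2+xy=x^3+t\]
has discriminant $-t-432t^2$. Since $p$ divides $432$, Hensel's lemma gives a
solution $t\in\OO$ of $-t-432t^2=u$. So $D=\OO^\times$.

Suppose now that $p\geq5$. The equations
\[y^2=x^3-\tfrac u4x,\qquad y^2=x^3+u,\qquad y^2=x^3+1\]
have the unit discriminants $u^3$, $-432u^2$, and $-432$. Taking $u=1$ in the first
shows that $1\in D$. The group generated by $D$ contains $u^3$ and $u^2$, and hence
$u$.
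\end{proof}

\begin{theorem}\label{thm:rings}
If $R$ is a number ring, then $\Phi_R$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $K$ be the fraction field of $R$. By Proposition~\ref{prop:standard}(iv), the
source of $\Phi_R$ is a subgroup of the source of $\Phi_K$. Since $\Phi_K$ is an
isomorphism by Corollary~\ref{cor:fields}, $\Phi_R$ is injective.

Let $\alpha\in\HH^2(\MM_R,\Gm)$, and write its restriction to $\MM_K$ as
$\beta+(\chi,\Delta)$ with $\beta\in\Br(K)$ and $\chi\in\HH^1(K,\ZZ/12)$. Fix a
non-zero prime $\pp$ of $R$. Let $\OO$ be the ring of integers of $K_\pp$, and let
$\beta_\pp$ and $\chi_\pp$ be the restrictions to $K_\pp$. A Weierstrass equation
over $\OO$ with unit discriminant defines a map $\Spec\OO\to\MM_R$. The pullback of
$\alpha$ along this map lies in $\Br(\OO)=0$. Restricting further to $K_\pp$ and
using Lemma~\ref{lem:symbol}, we obtain
\[\beta_\pp+(\chi_\pp,d)=0\qquad\text{for all }d\in D,\]
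with $D$ as in Lemma~\ref{lem:discriminants}. The choice $d=1$ gives
$\beta_\pp=0$. The homomorphism $(\chi_\pp,-)$ then vanishes on $D$, and therefore
on $\OO^\times$. By Proposition~\ref{prop:standard}(iii), $\chi_\pp$ is unramified.

This holds for every $\pp$, so $\beta\in\Br(R)$ and $\chi\in\HH^1(R,\ZZ/12)$ by
Proposition~\ref{prop:standard}(iv). The classes $\alpha$ and $\Phi_R(\beta,\chi)$
agree on $\MM_K$, so they are equal by Corollary~\ref{cor:generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AM}(3)--(5)]
By Theorem~\ref{thm:rings} and Lemma~\ref{lem:symbol}, we have
\[\Br(\MM_R)\cong\Br(R)\oplus\HH^1(R,\ZZ/12)\]
for every subring $R\subseteq\QQ$. For $R=\ZZ$ both summands vanish: the first by
the Albert--Brauer--Hasse--Noether description of $\Br(\QQ)$, and the second
because $\QQ$ has no non-trivial unramified extension. This proves (5).

By the Kronecker--Weber theorem, the abelianized absolute Galois group of $\QQ$ is
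$\prod_p\ZZ_p^\times$, and $\ZZ_p^\times$ is the inertia group at $p$. Hence
\[\HH^1(R,\ZZ/n)\cong\bigoplus_{p\in R^\times}\Hom(\ZZ_p^\times,\ZZ/n).\]
Since $\ZZ_2^\times\cong\ZZ/2\times\ZZ_2$, we get
$\HH^1(\ZZ[\frac12],\ZZ/12)\cong\ZZ/2\oplus\ZZ/4$. This proves (4).

For (3), write $\ZZ/12\cong\ZZ/4\oplus\ZZ/3$. In $\HH^1(\QQ,\ZZ/4)$, an odd prime
$p$ contributes $\ZZ/4$ if $p\equiv1\bmod4$ and $\ZZ/2$ if $p\equiv3\bmod4$. The
prime $2$ contributes $\ZZ/2\oplus\ZZ/4$, and these are the summands indexed by $-1$
and $2$ in the statement.
\end{proof}

\begin{example}
Let $K$ be a number field with narrow class group $\mathrm{Cl}^+(K)$.
Theorem~\ref{thm:rings} and class field theory give
\[\Br(\MM_{\OO_K})\cong\Br(\OO_K)\oplus\Hom(\mathrm{Cl}^+(K),\ZZ/12).\]
For instance, $\Br(\MM_{\ZZ[i]})=0$, while $\Br(\MM_{\ZZ[\sqrt{-5}]})\cong\ZZ/2$.
\end{example}

\section{The Brauer group of \texorpdfstring{$\MM$}{M} in characteristic \texorpdfstring{$3$}{3}}

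In characteristic $3$, the cover used in Proposition~\ref{prop:geometric} is not
\'etale. We take a square root of the Hasse invariant instead.

\begin{proposition}\label{prop:three}
If $k$ is algebraically closed of characteristic $3$, then $\HH^2(\MM_k,\Gm)=0$.
\end{proposition}

\begin{proof}
An elliptic curve over a $k$-scheme locally has an equation
\[E\colon y^2=x^3+a_2x^2+a_4x+a_6.\]
The coordinate changes preserving this form are $x=u^2x'+r$, $y=u^3y'$, and they
satisfy
\[\omega_{E'}=u\,\omega_E,\qquad u^2a_2'=a_2,\qquad u^4a_4'=a_4+2ra_2.\]
So $h=a_2\,\omega_E^{\otimes2}$ is a well-defined section of $\lambda^{\otimes2}$.
Its zero locus is a smooth divisor, as one sees on the smooth cover of $\MM_k$ with
coordinates $a_2,a_4,a_6$. Let $\Uscr$ be the complement. By
Lemma~\ref{lem:injective}, $\HH^2(\MM_k,\Gm)$ is a subgroup of $\HH^2(\Uscr,\Gm)$.
It suffices to show that the latter group has order at most $2$ and that the
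subgroup is proper.

Let $C\to\Uscr$ be the $\mu_2$-torsor of invariant differentials $\omega$ with
$\omega^{\otimes2}=h$. By the formulas above, a curve with such a differential can
be put uniquely in the form $y^2=x^3+x^2+t$ with $\omega=dx/2y$. The discriminant is
$-t$, and replacing $\omega$ by $-\omega$ does not change $t$. Thus
$C=\Spec k[t^{\pm1}]$, with trivial action on the coordinate. Since $\Pic(C)=0$,
Lemma~\ref{lem:cyclic} shows that $\HH^2(\Uscr,\Gm)$ is a quotient of
$\HH^2(\mu_2,k^\times\times t^\ZZ)\cong\ZZ/2$.

The square roots of $h$ in $\lambda$ and of $\Delta$ in $\lambda^{\otimes6}$ form two
$\mu_2$-torsors on $\Uscr$. Let $\gamma\in\HH^2(\Uscr,\Gm)$ be the image of their cup
product. The equation $y^2=x^3+ax^2+bx$ has discriminant $b^2(a^2-b)$, so it defines
an elliptic curve over the discrete valuation ring $A=k(b)[[a]]$. Its generic fiber
is a point of $\Uscr$, at which $\gamma$ is the class of the quaternion algebra
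$(a,\,b^2(a^2-b))$. The residue of this algebra at $a=0$ is the square class of
$-b^3$ in $k(b)$, which is non-trivial. Classes from $\Br(A)$ have trivial residue
(see \cite[Chapters 6 and 7]{GS}), so $\gamma$ does not extend to $\MM_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:AM}(1)--(2)]
The map $\Phi_R$ is an isomorphism for number rings by Theorem~\ref{thm:rings}. For
perfect fields of characteristic not $2$, it is an isomorphism by
Lemma~\ref{lem:descent} and Propositions~\ref{prop:geometric}
and~\ref{prop:three}. Its image lies in $\Br(\MM_R)$ by Lemma~\ref{lem:symbol}, so
$\Br(\MM_R)=\HH^2(\MM_R,\Gm)$. This proves Theorem~\ref{thm:main}.

If $k$ is algebraically closed or finite, then $\Br(k)=0$. The group
$\HH^1(k,\ZZ/12)$ is zero in the first case and $\ZZ/12$ in the second. This proves
(1) and (2).
\end{proof}

\end{document}
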